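\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\gr}{gr}
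\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title[Quotient singularities of horospherical varieties]{A direct proof of the quotient singularity criterion for horospherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M27, 14L30, 14B05}
\keywords{Horospherical, quotient singularity, multiplicity filtration}

\begin{document}

\begin{abstract}
Monahan proved that a horospherical variety has quotient singularities exactly when its coloured fan is simplicial and vivid. We give a short algebraic proof by degenerating the singularity equivariantly to a linear quotient. The proof uses no Cox rings, no fundamental groups and no smoothness criterion. The smoothness criterion of Pasquier and Timashev follows as a corollary.
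\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$. A variety over $k$ has \emph{quotient singularities} if, \'etale locally, it has the form $V/F$ with $V$ smooth and $F$ a finite group. Smooth varieties are included. Fulton asked whether one such presentation can serve for the whole variety.

\begin{question}[{Fulton; see \cite[Question 1.1]{GS15}}]
Is every variety with quotient singularities a global quotient of a smooth variety by a finite group?
\end{question}

Geraschenko and Satriano \cite{GS15} gave a positive answer for quasiprojective toric varieties, and Monahan extended it as follows.

\begin{theorem}[{Global quotients, \cite[Theorem 1.2]{Mon24}}]\label{thm:fulton}
A quasiprojective horospherical variety with quotient singularities is the quotient of a smooth variety by a finite abelian group.
\end{theorem}

This is a consequence of the main theorem of \cite{Mon24}, Theorem~\ref{thm:main} below, which detects quotient singularities on the coloured fan. The purpose of this paper is to give a simpler proof of that theorem.

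\subsection{Characterization of quotient singularities}

We recall the language of coloured fans; see \cite{Kno91,Pas08,Tim11} for details. Let $G$ be a connected reductive group, $B$ and $B^-$ opposite Borel subgroups, and $S$ the set of simple roots of $B$. Let $H$ be a closed subgroup containing the unipotent radical of $B^-$. Its normalizer $P$ is the parabolic subgroup containing $B^-$ attached to some $I\subseteq S$. Let $M$ be the character lattice of the torus $P/H$, and $N$ its dual. The coroot $\alpha^\vee$ vanishes on $M$ for $\alpha\in I$. The roots $\alpha\in S\setminus I$ are the \emph{colours}, and their \emph{colour points} are $u_\alpha:=\alpha^\vee|_M\in N$.

A \emph{$G/H$-horospherical variety} is a normal $G$-variety with an open orbit identified with $G/H$. It is determined by its \emph{coloured fan} $\Sigma^c$. The members of $\Sigma^c$ are \emph{coloured cones} $\sigma^c=(\sigma,\calF)$, where $\sigma\subseteq N_\R$ is a strongly convex rational polyhedral cone and $\calF$ is a set of colours with $u_\alpha\in\sigma\setminus\{0\}$ for all $\alpha\in\calF$.

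\begin{definition}[Simplicial/regular]
The \emph{generating list} of $(\sigma,\calF)$ has one entry $u_\alpha$ for each $\alpha\in\calF$, together with the primitive vector of each ray of $\sigma$ that contains none of these $u_\alpha$. It generates the cone $\sigma$. The fan $\Sigma^c$ is \emph{simplicial} if each of its generating lists is linearly independent, and \emph{regular} if each extends to a basis of $N$.
\end{definition}

\begin{definition}[Vivid]
A \emph{first root} of a Dynkin diagram is an end vertex of a component of type $\mathbf A_n$, or the short end vertex of a component of type $\mathbf C_n$ ($n\geq2$). A set of vertices is \emph{vivid} if it consists of first roots, no two in the same component. The fan $\Sigma^c$ is \emph{vivid} if, for every $(\sigma,\calF)\in\Sigma^c$, the set $\calF$ is vivid in the Dynkin subdiagram $\Gamma_{I\cup\calF}$ on the vertices $I\cup\calF$.
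\end{definition}

\begin{theorem}[{Characterization of quotient singularities, \cite[Theorem 1.7]{Mon24}}]\label{thm:main}
A $G/H$-horospherical variety $X$ has quotient singularities if and only if its coloured fan $\Sigma^c$ is simplicial and vivid.
\end{theorem}

The difficult part is that quotient singularities force vividness. The proof in \cite{Mon24} uses the Cox construction and a computation of the Cox ring \cite{Gag14} to pass to a multicone over a flag variety. It then isolates a singular point, using a minimal non-vivid face and the smoothness criterion of \cite[Th\'eor\`eme 2.6]{Pas08} and \cite[Theorem 28.10]{Tim11}. Finally it moves to $\mathbb C$ by the Lefschetz principle and computes a local fundamental group.

We replace these steps by one passage to an associated graded ring. The variety $X$ is covered by affine charts $\Spec R$, each with an action of a semisimple group $K$ whose isotypic components form a grading of $R$. A quotient singularity at a $K$-fixed point gives a $K$-stable filtration with $\gr R=k[V]^F$, where $V$ is a \emph{representation} of $K$. The grading survives in $\gr R$, and it forces every vector of $V$ to be fixed by a maximal unipotent subgroup. Vividness can then be read off from the weights of $V$. We never need to determine $F$ or the singular locus of $X$.

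The auxiliary results are known in substance, and our contribution is to combine them. The filtration is the multiplicity filtration, whose invariance under automorphisms and whose graded ring are discussed by Koll\'ar \cite{Kol22}. The link between gradings and unipotent stabilizers is due to Popov \cite{Pop86}. Reduction to a representation is also how the smooth case is treated in \cite[Section 2]{Pas08}, which extends work of Pauer \cite{Pau83}. We prove all three auxiliary propositions below. From the theory of horospherical varieties we quote only the standard facts in Section~\ref{sec:local}.

\subsection{Open questions}

Monahan asks for an analogue of Theorem~\ref{thm:main} for spherical varieties. Proposition~\ref{prop:degeneration} does not assume that the action is horospherical, but a spherical chart need not have the fixed point or the grading that we use.

\begin{question}
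Can a similar degeneration reduce the spherical case to the classification of spherical modules, which underlies the smoothness criteria of \cite{Gag15,GHP26}?
\end{question}

\subsection{Fixed notation}

Varieties are irreducible and defined over $k$, and modules over algebraic groups are rational. The letter $K$ denotes a simply connected semisimple group, possibly trivial, with Lie algebra $\fk$ and a chosen maximal torus and set of positive roots. Let $B_K^-$ be the Borel subgroup given by the negative roots, and $U$ its unipotent radical. For a simple root $\alpha$ of $K$, let $\omega_\alpha$ be the fundamental weight and $W_\alpha$ the simple module of highest weight $\omega_\alpha$.

An action of $K$ is \emph{horospherical} if every point is fixed by some maximal unipotent subgroup; no open orbit is required. If $K$ acts on an algebra $R$, we write $R_{(\lambda)}$ for the isotypic component of highest weight $\lambda$. We call $R$ \emph{weight-graded} if $R_{(\lambda)}R_{(\mu)}\subseteq R_{(\lambda+\mu)}$ for all $\lambda$ and $\mu$.

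\section{Preliminaries}

\subsection{Affine local structure}\label{sec:local}

Let $X$ be a $G/H$-horospherical variety with coloured fan $\Sigma^c$. We use the following three facts.

\smallskip
\noindent\textbf{(a) Charts} \cite[Theorem 28.2]{Tim11}. The variety $X$ is covered by open subsets $G\times^QZ$, one for each $(\sigma,\calF)\in\Sigma^c$. Here $Q\supseteq B^-$ is the parabolic subgroup attached to $I\cup\calF$, with standard Levi subgroup $L$, and $Z$ is the affine $L/(L\cap H)$-horospherical variety with lattice $N$ and coloured cone $(\sigma,\calF)$. Trivializing over translates of the big cell of $G/Q$, we cover $G\times^QZ$ by open subsets isomorphic to $\A^d\times Z$.

We replace $L$ by a finite cover $K\times T_1$, with $T_1$ a torus. The Dynkin diagram of $K$ is $\Gamma_{I\cup\calF}$. For a weight $m$ of $L$, let $\bar m$ be the corresponding weight of $K$.

\smallskip
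\noindent\textbf{(b) Coordinate rings} \cite{VP72}, \cite[Section 28]{Tim11}. The algebra $k[L/U]$ is the direct sum of simple $L$-modules $E_m$, one of each dominant highest weight $m$, and $E_mE_{m'}\subseteq E_{m+m'}$. The orbit map $L/U\to Z$ identifies
\begin{equation}\label{eq:ring}
k[Z]=\bigoplus_{m\in\sigma^\vee\cap M}E_m\subseteq k[L/U].
\end{equation}

\noindent\textbf{(c) Divisors} \cite[Theorem 4.2.3]{Per18}. The fan $\Sigma^c$ is simplicial exactly when $X$ is $\Q$-factorial, and regular exactly when $X$ is locally factorial.

\subsection{Degeneration to a linear quotient}

The next statement is an infinitesimal form of the invariance of the multiplicity filtration in \cite{Kol22}. The two facts on derivations in its proof are classical; compare \cite{SS78,Sei67}.

\begin{proposition}[Degeneration]\label{prop:degeneration}
Let $K$ act with a fixed point on an affine variety $\Spec R$ that has quotient singularities. Then there are
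\begin{enumerate}
\item $K$-stable ideals $R=\fa_0\supseteq\fa_1\supseteq\cdots$ with $\fa_i\fa_j\subseteq\fa_{i+j}$ and $\bigcap_j\fa_j=0$, and
\item a finite-dimensional $K$-module $V$ and a finite group $F\subseteq\GL(V)$ commuting with $K$,
\end{enumerate}
such that the algebra $\gr R:=\bigoplus_j\fa_j/\fa_{j+1}$ is $K$-equivariantly isomorphic to $k[V]^F$.
\end{proposition}

\begin{proof}
Let $\fm\subseteq R$ be the ideal of a fixed point. The $\fm$-adic completion of $R$ contains $R$ and has the form $A^F$, where $(A,\fn)$ is a power series ring over $k$ and $F$ is a finite group of automorphisms. Choose such a presentation with $|F|$ minimal. By averaging, $F$ acts linearly in suitable coordinates. Its pseudo-reflections generate a normal subgroup $F'$, and $A^{F'}$ is a power series ring by the Chevalley--Shephard--Todd theorem \cite[Chapter V, \S5]{Bou68}. Minimality gives $F'=1$. Thus $F$ acts freely in codimension one, so $(\Omega_{A/A^F})_\fp=0$ for every height one prime $\fp$ of $A$.

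Each $\delta\in\fk$ acts as a derivation of $R$ preserving $\fm$, and hence as a derivation of $A^F$. It extends uniquely to the finite separable extension $\Frac A$ of $\Frac A^F$. The induced map $A\to(\Frac A)/A_\fp$ is a derivation into an $A_\fp$-module and kills $A^F$, so it is zero. Therefore $\delta(A)\subseteq\bigcap_\fp A_\fp=A$. By uniqueness, these extensions form an action of $\fk$ on $A$ that commutes with $F$.

This action preserves $\fn$. Indeed, if $a\in\fn$, then some power $a^e$ lies in the $\delta$-stable ideal $\fm A\subseteq\fn$, and so
\[
e!\,\delta(a)^e\equiv\delta^e(a^e)\equiv0\pmod{\fn}.
\]
Hence $\fk$ acts by degree-preserving derivations on $\bigoplus_j\fn^j/\fn^{j+1}=k[V]$, where $V:=(\fn/\fn^2)^*$. Since $K$ is semisimple and simply connected, this action comes from a representation of $K$ on $V$, which commutes with $F$.

Put $\fa_j:=R\cap\fn^j$. These ideals are $\fk$-stable, hence $K$-stable, and they satisfy (1). The natural injection $\gr R\to k[V]^F$ is $\fk$-equivariant, hence $K$-equivariant. It is also surjective. By averaging, an $F$-invariant class in $\fn^j/\fn^{j+1}$ has a representative in $A^F$, and this agrees with an element of $R$ modulo $\fm^{j+1}A^F\subseteq\fn^{j+1}$.
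\end{proof}

\subsection{Vividness}

We first pass from gradings to horospherical actions, and then from horospherical representations to vivid sets.

\begin{proposition}[{Weight-graded algebras, \cite[Proposition 8]{Pop86}}]\label{prop:popov}
If $Y$ is an affine $K$-variety and $R=k[Y]$ is weight-graded, then the action of $K$ on $Y$ is horospherical.
\end{proposition}

\begin{proof}
Write $R=R'\oplus\fc$, where $R'$ is the subalgebra spanned by the highest weight vectors, and $\fc$ is the sum over all $\lambda$ of the weight spaces of $R_{(\lambda)}$ of weight less than $\lambda$. Because $R$ is weight-graded, $\fc$ is an ideal. It is $B_K^-$-stable, the quotient $R/\fc\cong R'$ is reduced, and $U$ acts trivially on $R/\fc$. So $\fc$ is the ideal of a closed $B_K^-$-stable set $Y'$ of $U$-fixed points. The set $K\cdot Y'$ is closed because $K/B_K^-$ is complete. Its ideal is a $K$-submodule contained in $\fc$, so it has no highest weight vector and is zero. Thus $Y=K\cdot Y'$.
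\end{proof}

Let $J$ be a vivid set of simple roots of $K$. The modules $W_\alpha$ with $\alpha\in J$ are the standard representations of distinct simple factors of $K$, each isomorphic to some $\SL_{n+1}$ or $\Sp_{2n}$. The symmetric powers of these standard representations are simple. Hence, for all integers $a_\alpha\geq0$,
\begin{equation}\label{eq:sym}
\bigotimes_{\alpha\in J}\Sym^{a_\alpha}W_\alpha\quad\text{is a simple $K$-module of highest weight}\quad\sum_{\alpha\in J}a_\alpha\omega_\alpha.
\end{equation}

The following description is known; compare \cite[Section 2]{Pas08}. We derive it directly from the weights.

\begin{proposition}[Horospherical representations]\label{prop:modules}
Let $V$ be a finite-dimensional $K$-module on which the action is horospherical. Then, up to trivial summands, $V^*\cong\bigoplus_{\alpha\in J}W_\alpha$ for a vivid set $J$.
\end{proposition}

\begin{proof}
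Duality exchanges the two first roots in type $\mathbf A$ and fixes the first root in type $\mathbf C$, so it suffices to show that $V$ itself has this form. Let $V_1,\dots,V_s$ be the nontrivial summands in a decomposition of $V$ into simple modules. By hypothesis, any tuple of nonzero vectors $v_i\in V_i$ is $K$-conjugate to a tuple of highest weight vectors. So $K$ is transitive on $\prod_i\mathbb P(V_i)$, and $\fk$ surjects onto each tangent space $\bigoplus_i\Hom(kv_i,V_i/kv_i)$. If the $v_i$ are weight vectors, this surjection is torus-equivariant and kills the Cartan subalgebra. In that case,
\begin{equation}\label{eq:tangent}
\text{the weights of }\bigoplus_i\Hom(kv_i,V_i/kv_i)\text{ are roots, each of multiplicity one.}
\end{equation}

Fix $i$. By \eqref{eq:tangent}, any two distinct weights of $V_i$ differ by a root, so the weights form a chain $\mu_0>\dots>\mu_\ell$. Weights that differ by a simple root must be consecutive, and every weight other than $\mu_0$ can be raised by a simple root. So each $\beta_j:=\mu_{j-1}-\mu_j$ is simple. Twice a root is not a root, so each root string in $V_i$ has at most two weights. For a simple root $\alpha$, it follows that $\langle\mu_j,\alpha^\vee\rangle$ is $1$ if $\alpha=\beta_{j+1}$, is $-1$ if $\alpha=\beta_j$, and is $0$ otherwise. Writing $\varpi_j:=\omega_{\beta_j}$ and $\varpi_0=\varpi_{\ell+1}=0$, we obtain
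\[
\mu_j=\varpi_{j+1}-\varpi_j,\qquad\text{and so}\qquad\beta_j=2\varpi_j-\varpi_{j-1}-\varpi_{j+1}.
\]
The last formula lists all the Cartan integers $\langle\beta_j,\alpha^\vee\rangle$. In particular, the neighbours of $\beta_j$ in the Dynkin diagram are exactly those of $\beta_{j-1},\beta_{j+1}$ that are defined.

Let $n$ be maximal such that $\beta_1,\dots,\beta_n$ are distinct. If $n=\ell$, these roots form a component of type $\mathbf A_n$. Otherwise $\beta_{n+1}=\beta_j$ for some $j<n$, and $j=n-1$ because $\beta_n$ is a neighbour of $\beta_j$. Then $\beta_n=2\varpi_n-2\varpi_{n-1}$, and the roots form a component of type $\mathbf C_n$ with $\beta_n$ long. In both cases $\beta_1$ is a first root and $V_i\cong W_{\beta_1}$.

Finally, take every $v_i$ to be a highest weight vector. If $\theta$ is the highest root of the component attached to $V_i$, then $\langle\mu_0,\theta^\vee\rangle>0$, so $-\theta$ is a weight of $\Hom(kv_i,V_i/kv_i)$. By \eqref{eq:tangent}, different indices $i$ give different components.
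\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $(\sigma,\calF)\in\Sigma^c$, and let $Z$ and $L=K\times T_1$ be as in Section~\ref{sec:local}.

\smallskip
\emph{Suppose that $\Sigma^c$ is simplicial and vivid.} By fact (a), it is enough to write $Z=Y/F$ with $Y$ smooth and $F$ finite. Extend the generating list $u_1,\dots,u_r$ of $(\sigma,\calF)$ to a basis $u_1,\dots,u_n$ of $N_\R$ contained in $N$. The map $m\mapsto(\langle m,u_i\rangle)_i$ identifies $M$ with a subgroup of finite index in $\Z^n$. For $i\leq r$, put $V_i:=W_\alpha^*$ if $u_i$ is the entry of $\alpha\in\calF$, and $V_i:=k$ otherwise. Set
\[
Y:=V_1\times\dots\times V_r\times\Gm^{n-r},\qquad F:=\Hom(\Z^n/M,\Gm)\subseteq\Gm^n.
\]
The torus $\Gm^n$ scales the $n$ factors of $Y$ and commutes with $K$. For the resulting $\Z^n$-grading,
\[
k[Y]^F=\bigoplus_{m\in\sigma^\vee\cap M}k[Y]_m.
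\]
By \eqref{eq:sym}, each summand $k[Y]_m$ is a simple $K$-module of highest weight $\sum_{\alpha\in\calF}\langle m,\alpha^\vee\rangle\omega_\alpha=\bar m$. Let $T_1$ act on it by the character $m|_{T_1}$. Then $L$ acts on $Y/F$, and $k[Y]_m\cong E_m$ as $L$-modules.

Choose a $U$-fixed point $y\in Y$ whose $n$ components are all nonzero. The orbit map $L/U\to Y/F$ of its image gives an equivariant algebra homomorphism $k[Y]^F\to k[L/U]$. Each summand $k[Y]_m$ contains a monomial not vanishing at $y$. Its image is therefore nonzero, and it maps isomorphically onto $E_m$. By \eqref{eq:ring}, $Y/F\cong Z$.

\smallskip
\emph{Suppose that $X$ has quotient singularities.} Such singularities are $\Q$-factorial (take the norm of a local equation on the smooth cover), so $\Sigma^c$ is simplicial by fact (c). It remains to show that $\calF$ is a vivid set of simple roots of $K$.

The chart $\A^d\times Z$ has quotient singularities. Let $K$ act on it through the second factor, and let $R$ be its coordinate ring. By \eqref{eq:ring}, $R$ is weight-graded, and its highest weights are the $\bar m$ with $m\in\sigma^\vee\cap M$. In particular $\bigoplus_{\lambda\neq0}R_{(\lambda)}$ is a proper ideal, and any of its zeros is a $K$-fixed point. Proposition~\ref{prop:degeneration} now gives $\gr R\cong k[V]^F$ for some $K$-module $V$ and some finite group $F$ commuting with $K$.

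The filtration is $K$-stable, so $(\gr R)_{(\lambda)}=\gr(R_{(\lambda)})$. Hence $k[V]^F$ is weight-graded, and since $\bigcap_j\fa_j=0$ it has the same highest weights as $R$. By Proposition~\ref{prop:popov}, the image in $V/F$ of any $v\in V$ is fixed by a maximal unipotent subgroup. This connected group preserves the finite set $F\cdot v$, so it fixes $v$. Thus the action on $V$ is horospherical.

Let $J$ be the vivid set given by Proposition~\ref{prop:modules}. By \eqref{eq:sym}, every highest weight of $k[V]=\Sym V^*$ is a combination of the $\omega_\alpha$ with $\alpha\in J$. In particular this holds for every $\bar m$ with $m\in\sigma^\vee\cap M$. Now let $\alpha\in\calF$. Since $u_\alpha\neq0$ and $\sigma^\vee$ has full dimension, some $m\in\sigma^\vee\cap M$ satisfies $\langle\bar m,\alpha^\vee\rangle=\langle m,u_\alpha\rangle\neq0$, and so $\alpha\in J$. Therefore $\calF\subseteq J$, and $\calF$ is vivid.
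\end{proof}

\begin{example}
Consider the $\SL_3$-variety $\{(v,\phi)\in k^3\times(k^3)^*:\phi(v)=0\}$ from \cite[Section 3]{Mon24}. Both fundamental weights occur in its coordinate ring. If it had quotient singularities, the horospherical representation $V$ in the proof would contain $k^3\oplus(k^3)^*$. This is impossible, since a pair with $\phi(v)\neq0$ has stabilizer $\SL_2$, which contains no maximal unipotent subgroup of $\SL_3$.
\end{example}

\begin{corollary}[{Smoothness criterion, \cite{Pas08,Tim11}}]
A horospherical variety is smooth if and only if its coloured fan is regular and vivid.
\end{corollary}

\begin{proof}
If the variety is smooth, its fan is regular by fact (c) and vivid by Theorem~\ref{thm:main}. If the fan is regular and vivid, then in the first half of the proof above we may take $u_1,\dots,u_n$ to be a basis of $N$. This gives $F=1$, so $Z\cong Y$ is smooth.
\end{proof}

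Theorem~\ref{thm:fulton} also follows without the Cox construction.

\begin{proof}[Proof of Theorem~\ref{thm:fulton}]
We use \cite[Theorem 1.2]{GS15}, which concerns a quasiprojective variety with abelian quotient singularities. Such a variety is the quotient of a smooth quasiprojective variety by a finite abelian group if and only if it has finitely many Weil divisors whose images generate the class group of the completed local ring at every closed point. As noted in \cite{GS15}, this makes the property Zariski local: one takes the closures of the divisors chosen on the members of a finite open cover.

By Theorem~\ref{thm:main} and the first half of its proof, a horospherical variety with quotient singularities is covered by open subsets $(\A^d\times Y)/F$, with $Y$ smooth and affine and $F$ finite abelian. The result follows.
\end{proof}

\end{document}
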